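\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bm\cdot}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill$\Box$\medbreak}

\begin{document}

\title{\bf A Sharp Upper Bound for the Small Davenport Constant of Large Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group of order $n$ and let $m$ be the largest order of an element of $G$. We prove that, with at most finitely many exceptions, the small Davenport constant satisfies $\dd(G)\le m+\frac nm-2$ if $m\ge\sqrt n$, and $\dd(G)\le 2\sqrt n-2$ if $m\le \sqrt n$. Each bound is attained by infinitely many groups.
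\end{abstract}

\section{Introduction}

Let $G$ be a multiplicative group of finite order $n$. A sequence over $G$ is a finite multiset of its elements. It is \emph{product-one free} if no nonempty subsequence has product $1$ in any order. The small Davenport constant $\dd(G)$ is the largest length of a product-one free sequence. It equals $n-1$ when $G$ is cyclic.

Suppose that $G$ is not cyclic, and let $p$ be the least prime factor of $n$. Olson and White \cite{OW} proved that $\dd(G)\le n/2$, and Grynkiewicz \cite{Gr} that $\dd(G)+1\le 2n/p$. Gao, Li and Peng \cite{GLP} obtained $\dd(G)\le n/p+9p^2-10p$ and conjectured that $\dd(G)\le n/p+p-2$. Qu, Li and Teeuwsen proved this conjecture \cite{QLT1}, and later showed that $\dd(G)\le n/p-1$ if $G$ has no cyclic subgroup of index $p$ \cite{QLT2}. For groups of even order these bounds stay near $n/2$, however small the cyclic subgroups are. For abelian groups much more is known. Confirming a conjecture of Balasubramanian and Bhowmik \cite{BB}, Bhowmik and Schlage-Puchta \cite{BS} showed that in the bound $n/p+p-2$ one may replace $p$ by the smaller of $\sqrt n$ and the least index of a cyclic subgroup.

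We extend their theorem to all sufficiently large finite groups. Write $m(G)$ for the largest order of an element of $G$.

\begin{thm}\label{main}
There is an absolute constant $M_0$ such that, for every finite group $G$ of order $n$ and every real number $M\ge\max\{m(G),\sqrt n,M_0\}$,
$$\dd(G)\le M+\frac nM-2 .$$
\end{thm}

Taking $M=\max\{m(G),\sqrt n\}$ gives the following.

\begin{cor}\label{cor}
Let $G$ have order $n\ge M_0^2$ and put $m=m(G)$. Then
$$\dd(G)\le\begin{cases} m+\frac nm-2&\text{if } m\ge\sqrt n,\\ 2\sqrt n-2&\text{if } m\le\sqrt n.\end{cases}$$
\end{cor}

For example, a large group with no cyclic subgroup of index at most $2$ has $\dd(G)\le n/3+1$.

If $K=\gen a$ is normal in $G$ and $G/K$ is generated by $bK$, then the sequence consisting of $|K|-1$ copies of $a$ and $|G/K|-1$ copies of $b$ is product-one free. Hence
$$\dd(G)=|K|+|G/K|-2$$
for every such group of order at least $M_0^2$ in which $|K|$ or $|G/K|$ equals $m(G)$. In particular both bounds in Corollary \ref{cor} are sharp, as the groups $C_k\times C_m$ with $k\mid m$ already show. For split extensions with faithful action, of any order, this formula was conjectured by Bass \cite{Ba} and proved by Brescia \cite{Br}.

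Our proof uses a theorem of Breuillard and Tointon \cite{BT} and a compactness argument, and it gives no value for $M_0$. It therefore does not replace \cite{BS,Br,QLT1,QLT2} for small groups, and it leaves finitely many cases of the following statement open.

\begin{conj}
The bounds of Corollary \ref{cor} hold for every finite group.
\end{conj}

\section{Preliminaries}

We write $S\bd T$ for the concatenation of two sequences, $T\mid S$ if $T$ is a subsequence of $S$, $S\bd T^{[-1]}$ for what remains when $T$ is deleted, and $g^{[h]}$ for $h$ copies of $g$. Let $S$ be a sequence over $G$ and $L$ a subgroup.
\begin{itemize}
\item A \emph{word} in $S$ is an ordered subsequence, possibly empty. We use the same letter for a word and its product. $\Pi(S)$ is the set of products of nonempty words.
\item $S_L$ consists of the terms of $S$ in $L$. We say that $L$ \emph{misses} the other terms.
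\item An \emph{$L$-block} is a nonempty word with product in $L$.
\end{itemize}
By the pigeonhole principle for partial products, any $[G:L]$ terms contain an $L$-block, and a product-one free sequence has fewer than $|L|$ disjoint $L$-blocks. We often use
\begin{equation}\label{xy}
x+y\le M+xy/M\qquad(0\le x,y\le M).
\end{equation}
The sign and absolute value of an element of $\Z/q\Z$ or $\R/q\Z$ are those of a representative nearest to $0$. Adding the terms of one sign one at a time, we see that
\begin{equation}\label{lift}
\text{if all subsums of $t_1,\dots,t_r$ have absolute value at most $E<q/3$, then }\sum|t_i|\le 2E .
\end{equation}

We shall use Lucchini's theorem \cite[Theorem 2.20]{Is1}: if $K$ is a cyclic subgroup of index $k>1$, then its core (the largest normal subgroup of $G$ inside $K$) has index less than $k$ in $K$. We also use Jordan's theorem \cite[Theorem 14.12]{Is2}: a finite subgroup of $GL_d(\mathbb C)$ has an abelian normal subgroup of index bounded in terms of $d$. The next three lemmas are also known.

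\begin{lem}[{\cite[Theorem 1.1]{BS}}]\label{ab}
If $G$ is abelian and $M\ge\max\{m(G),\sqrt{|G|}\}$, then $\dd(G)\le M+|G|/M-2$.
\end{lem}

\begin{lem}\label{add}
Let $A,B$ be finite nonempty subsets of a group, with $1\in B$.

{\rm (i) \cite{Ke}} If $1\in A$ and $ab=1$ $(a\in A,\ b\in B)$ forces $a=b=1$, then $|AB|\ge|A|+|B|-1$.

{\rm (ii) \cite{Ol2}} Either $AB=A\gen B$ or $|AB|\ge|A|+|B|/2$.
\end{lem}

\begin{lem}[\cite{OW,SC,Yu}]\label{long}
Let $S$ be product-one free over a finite group $H$, with $|S|>|H|/2$. Then $H$ is cyclic and has a generator $c$ such that $S=c^{x_1}\bd\ldots\bd c^{x_{|S|}}$ with $x_i\ge1$ and $\sum x_i<|H|$. In particular $c$ occurs more than $2|S|-|H|$ times.
\end{lem}

\begin{lem}\label{growth}
There are absolute constants $C_0,\beta>0$ with the following property. Let $|L|\le M^2$ and $m(L)\le M$, and let $X=X^{-1}\ni1$ generate $L$. If $M^{-2}\le\alpha\le1$, then $|X^s|\ge\alpha|L|$ for some positive integer $s\le C_0M\alpha^\beta$.
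\end{lem}

\pf Let $\gamma\ge1$ be least with $X^\gamma=L$. We take $\beta\le1/4$, so $s=\gamma$ works if $\gamma\le\sqrt M$. Otherwise $\gamma\ge|L|^{1/4}$. Under this condition Breuillard and Tointon \cite[Corollary 1.9 and Theorem 4.1]{BT} prove, with absolute constants $c,D>0$, that $|X^s|\ge c(s/\gamma)^D|L|$ for $1\le s\le\gamma$, and that a subgroup of $L$ has a cyclic quotient whose diameter, and hence order, is at least $c\gamma$. The second statement gives $\gamma\le M/c$, and the first then gives the lemma. \qed

\begin{lem}\label{robust}
Let $S$ be a sequence over $G$.

{\rm (i)} There is a subgroup $L$ missing at most $\sqrt{|G|}$ terms of $S$, such that every proper subgroup of $L$ misses at least $\frac14\sqrt{|L|}$ terms of $S_L$.

{\rm (ii)} Let $L$ be a subgroup of index $i$. If every proper subgroup of $G$ misses at least $i-1$ terms of $S$, then there is $U\mid S$ with $|U|<i$ whose words meet every right coset of $L$. The same holds for left cosets.
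\end{lem}

\pf For (i), maximize $|S_L|-\sqrt{|L|}$. For (ii), start with $X=L$ and repeatedly replace $X$ by $X\cup Xg$, where $g$ is an unused term with $Xg\ne X$. While $X\ne G$ such a term exists, since the unused terms generate $G$. \qed

\begin{lem}\label{meta}
Let $G$ be nonabelian, let $K=\gen a$ be normal of order $q\ge15$, and let $G/K$ be cyclic of order $r$ with generator $Kb$. If a product-one free sequence $S$ has at least $0.9q$ copies of $a$ and more than $r/2$ terms in $Kb$, then $|S|\le q+r-2$.
\end{lem}

\pf Let $a$ occur $h$ times. Suppose that a $K$-block $gw$, formed from terms outside $K$, has $g\in Kb$. Write $gw=a^{-t}$ with $0\le t<q$, and $gag^{-1}=a^{1+c}$ with $|c|\le q/2$. Then $c\ne0,-1$ and $t>h$. Let $j$ be least with $|c|j\ge q/3$, so that $|c|j\le 2q/3$. The least nonnegative residue $t'$ of $t-cj$ lies between $7q/30$ and $2q/3$. If $|c|\ge2$ then $j\le q/6+1\le t'$, and if $c=1$ then $t'=t-j\ge j$. So $a^{t'-j}ga^jw=1$ is a word in $S$, a contradiction.

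Let $h'>r/2$ terms lie in $Kb$, and identify $G/K$ with $\Z/r\Z$ by $Kb\mapsto1$. By what we have shown, all subsums of the other terms outside $K$ lie in $[0,r-h'-1]$. Adding these terms one at a time shows that there are at most $r-h'-1$ of them. Finally $|S_K|\le q-1$. \qed

The next two lemmas will be used to extend a homomorphism from a subgroup to $G$. The second is the usual averaging argument for approximate homomorphisms; compare \cite{Ka}.

\begin{lem}\label{central}
Let $a$ have order $q$, let $e\mid q$ and $e\le E\le q/100$, and suppose that $\gen{a^e}$ is normal in $G$. Let $ga^eg^{-1}=a^{e'}$ and $t\in\Z$. If $t+ie'$ is congruent modulo $q$ to some $t_i\in[-E,ei+E]$ whenever $E\le ei\le q/2$, then $g$ commutes with $a^e$.
\end{lem}

\pf Let $[i_0,i_1]$ be the range of $i$. We may take $e'=t_{i_0+1}-t_{i_0}$, so $|e'|\le5E$. Each $t_{i+1}-t_i-e'$ is a multiple of $q$ of absolute value less than $q$, so it is $0$. Hence $-4E\le(i_1-i_0)e'\le(i_1-i_0)e+4E$, which gives $-e<e'<2e$. As $a^{e'}$ generates $\gen{a^e}\neq1$, the integer $e'$ is a nonzero multiple of $e$. So $e'=e$. \qed

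\begin{lem}\label{extend}
Let $L\le G$, let $\deg:L\to\Z/q\Z$ be an epimorphism with $m(G)<2q$, and let $Z\le L$ be central in $G$. For $y\in G$ choose $u(y)\in y^{-1}L$ depending only on $Ly$, with $u(1)=1$. Put
$$f(y)=\deg(y\,u(y)),\qquad \|g\|=\max_{y\in G}|f(yg)-f(y)| .$$
If every coset of $Z$ contains some $g$ with $\|g\|\le E$, where $E\le q/100$, then $\deg$ extends to a homomorphism $\chi:G\to\Z/q\Z$ with $|\chi(y)-f(y)|\le2E$ for all $y$.
\end{lem}

\pf We have $f(zy)=\deg z+f(y)$ for $z\in L$. So $f(yg)-f(y)-f(g)$ depends only on $y$ and $gZ$, and it has a representative $c(y,g)\in[-2E,2E]$. The identity $c(y,gh)+c(g,h)=c(y,g)+c(yg,h)$ holds modulo $q$, and hence in $\Z$. Therefore $\chi(g)=f(g)+|G|^{-1}\sum_yc(y,g)$ is a homomorphism to $\R/q\Z$. The homomorphism $\chi-\deg$ on $L$ is bounded by $2E$, so it is trivial. The image of $\chi$ is cyclic, contains $\Z/q\Z$, and has order at most $m(G)<2q$. Thus it is $\Z/q\Z$. \qed

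We now prove the exact inequality needed when a cyclic subgroup of small index is almost filled by a sequence.

\begin{lem}\label{exact}
There is an absolute positive integer $C$ with the following property. Let $K=\gen a$ have order $q$ and index $k$ in $G$, let $v\ge0$ be an integer, and assume that $m(G)<2q$ and $C^2(k+v)\le q$. Let $R$ be a sequence over $G$ satisfying
\begin{itemize}
\item[$(*)$] if $ww'$ is a word in $R\bd a^{[Ck]}$ using at least one term of $R$ and $s$ of the added copies of $a$, if $0\le j\le q/2$, and if $wa^jw'\in K$, then $wa^jw'=a^t$ with $1\le t\le v+s+j$.
\end{itemize}
Then $|R|\le v+k-1$.
\end{lem}

\pf The implied constants in this proof are absolute, and $C$ is chosen large compared with them. Take a counterexample with $k$ minimal, then with $v$ minimal, and with $|R|=v+k$. Each $K$-block in $R$ equals $a^t$ for a unique $t\in[1,v]$, which we call its \emph{value}.

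\head{Step 1.} \emph{The value of each $K$-block in $R$ is less than its length.}

Let $B$ have value $t\ge|B|$. Appending $B$ to the words in $(*)$ shows that $R\bd B^{[-1]}$ satisfies $(*)$ with $v-t$ in place of $v$; here we use $2v+Ck+q/2<q$. This is a smaller counterexample. In particular no term lies in $K$, and $k\ge2$.

\head{Step 2.} \emph{Every proper subgroup $L\supseteq K$ misses at least $k+1$ terms of $R$.}

Let $L$ have index $i$ and miss $r$ terms. Replace these terms by the products of $\lfloor r/i\rfloor$ disjoint $L$-blocks. This preserves $(*)$, so by minimality $r-\lfloor r/i\rfloor\ge k-k/i+1$. The left side is nondecreasing in $r$, whence $r\ge k+1$.

\head{Step 3.} \emph{The core $Z$ of $K$ is central, and $K$ does not contain the commutator subgroup of $G$.}

By Lucchini's theorem $Z=\gen{a^e}$ with $e\mid q$ and $e<k$. If $C_G(Z)\ne G$, then Step 2 gives a $K$-block $gw$ with $g\notin C_G(Z)$. Condition $(*)$ for $ga^{ei}w$ then contradicts Lemma \ref{central} with $E=k+v$.

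Suppose that $K$ contains the commutator subgroup, so that $K=Z$. The sequence $R\bd a^{[q-1-v]}$ is product-one free of length $q+k-1$. An abelian $G$ would have exponent $q$, so $G$ is nonabelian by Lemma \ref{ab}. By Step 2 there is a minimal $K$-block of noncentral terms. Let $g$ be one of them. If $g$ commutes with all the others, adjoin a minimal $K$-block of terms outside $C_G(g)$. We get a $K$-block $B$ containing terms $g,g'$ whose commutator has order $o\ge2$. The map $x\mapsto([x,g],[x,g'])$ sends $\gen{K,g,g'}/K$ onto $C_o\times C_o$. So Lemma \ref{ab} applies to $G/K$ with $M=k/o$, and gives $|B|\le2(k/o+o-1)<4k/o$. Two orderings of $B$ have values differing by a nonzero multiple of $q/o$. As $q>4k$, this contradicts Step 1.

\head{Step 4.} \emph{Covering the cosets of $K$.}

An \emph{extended word} in $U\mid R$ is a word in $U$ with copies of $a$ inserted. The products of these form a union $X(U)$ of double cosets of $K$. We say that $U$ \emph{covers} $L$ if $X(U)=L$. The \emph{right cost} of $U$ is the least $s$ such that each right coset of $K$ in $X(U)$ contains an extended word with at most $s$ inserted letters. The left cost is defined similarly. If $X(U)$ consists of $x$ cosets, then each of them contains an extended word with fewer than $x$ letters, since closed segments can be deleted from a walk on the cosets. So both costs are less than $x$. We claim the following for $T\mid R$.
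\begin{itemize}
\item[(a)] If every proper subgroup containing $K$ misses at least $\lfloor k/2\rfloor$ terms of $T$, then some $U\mid T$ with $|U|\le k/2$ covers $G$ with right cost at most $k-2|U|+4$. By symmetry the same holds with left cost.
\item[(b)] Let $K$ be nonnormal, let $U_0\mid R\bd T^{[-1]}$, and let $X(U_0)$ contain at least $k-\Delta$ cosets. If every proper subgroup containing $K$ misses at least $\lceil\Delta/2\rceil$ terms of $T$, then $U_0\bd U$ covers $G$ for some $U\mid T$ with $|U|\le\lceil\Delta/2\rceil$.
\end{itemize}
Start with $X=K$ or $X=X(U_0)$, and repeatedly replace $X$ by $(X\cup Xg)K$ for an unused term $g$ of $T$. During the permitted number of steps, the unused terms and $K$ generate $G$. Put $x=|X|/|K|$ and $\lambda(g)=|Xg\setminus X|/|K|$. The function $\lambda$ is integer-valued, subadditive, invariant under inversion, and zero on $K$. Except for the initial choices specified below, we choose $g$ with $\lambda(g)$ maximal.

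Call a step \emph{slow} if $2\le x\le k-2$ and this maximum is $1$. At a slow step let $D$ be the union of the sets $Kg^{\pm1}K$ over the unused $g$, and put $x_0=\min\{x,k-x\}$. Put $B_0=K$ and $B_t=(D\cup K)^t$, so $\lambda\le t$ on $B_t$. The complement of $X$ defines the same function $\lambda$, and so
$$x_0^2|K|=\sum_{g\in G}(x_0-\lambda(g))\ge\sum_{t=0}^{x_0-1}|B_t| .$$
If $|D|\ge3|K|$, Lemma \ref{add}(ii) gives $|B_t|\ge(2t+2)|K|$ for $1\le t<x_0$. The right side is then at least $(x_0^2+x_0-1)|K|$, which is impossible. Hence the connected graph joining $yK$ to $ydK$ $(d\in D)$ has degree at most $2$, and is a $k$-cycle. The group $G/Z$ acts faithfully and transitively on it.

Suppose that $K$ is normal. No insertions are needed. By Step 3 we can begin with two terms that do not commute modulo $K$, and their words meet five cosets. At a slow step $G/K$ is generated by the two involutions in $D/K$. For each of these $\lambda\equiv x\pmod2$, so $x$ is odd and $k$ is even. Thus for even $k$ every step increases $\lfloor x/2\rfloor$, and for odd $k$ we have $x\ge\min\{k,2j+1\}$ after $j\ge2$ terms. This proves (a) for normal $K$.

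Suppose that $K$ is not normal. If $X=K$, begin with a term not normalizing $K$, which gives $x\ge3$. At a slow step $G/Z$ is dihedral of order $2k$, $Z=\gen{a^2}$, and
$$D=Zb\cup Zb^{-1}\cup Zab\cup Zba,$$
where $b$ rotates the cycle by one place. At most $\sum_{d\in D}\lambda(d)/|K|\le2$ edges leave $X$, so $X=\bigcup_{|i|\le j}Kb^i$ for some $j$, and the step adds two cosets. Thus every step adds at least two cosets or reaches $G$. This proves (b) and the length bound in (a).

Each step raises the cost by at most the number of cosets added by the final multiplication by $K$. If no step is slow, then $\lambda(g)\ge2$ except in the first and last steps, so the cost is at most $k-2|U|+1$. Otherwise we finish differently from the first slow step on. By Step 1 no two terms have product in $Z=\gen{a^2}$. So, after possibly inverting $b$, all unused terms lie in $Zb$, except for at most two which are moved into $Zb$ by one adjacent letter $a$. Append up to $\lceil(k-x)/2\rceil$ of these to a word in $Kb^j$, and then possibly one more $a$. This reaches all remaining cosets at an extra cost of at most $3$, and (a) follows.

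\head{Step 5.} \emph{There is a homomorphism $\chi:G\to\Z/q\Z$ with $\chi(a)=1$ and $\sum_{g\mid R}|\chi(g)|=O(k)$.}

Let $K\le L\le G$ and $k_L=[L:K]$. Suppose that $U\bd U'\bd W\mid R_L$, that $U$ and $U'$ cover $L$ with left cost $s$ and right cost $s'$ respectively, and that $X(W)$ generates $L$ and consists of $x$ cosets, where
\begin{equation}\label{err}
(k_L/x)(v+s+s')=O(k+v).
\end{equation}
Define $f$ and $\|\cdot\|$ as in Lemma \ref{extend} for the subgroup $K$ of $L$, with $\deg a=1$ and with extended words in $U$ having at most $s$ insertions as the elements $u(y)$. By $(*)$, an extended word $y$ in $R_L\bd U^{[-1]}$ with $i\le2k$ insertions has $f(y)\in[0,v+s+i]$. Taking right coset representatives from $U'$, we get $\|w\|\le v+s+s'+i$ for every extended word $w$ in $W$ with $i\le k$ insertions.

Write $X(W)=KY$, where $Y$ consists of extended words with fewer than $x$ letters. Since $KYK=KY$, Lemma \ref{add}(ii) gives $L=(KY)^t=KY^t$ for $t=\lceil2k_L/x\rceil$. So each coset of $Z$ contains an element $a^iw_1\cdots w_t$ with $0\le i<k$ and $w_j\in Y$. As $\|\cdot\|$ is subadditive, this element has norm $O(k+v)$ by \eqref{err}. Lemma \ref{extend} yields $\chi:L\to\Z/q\Z$ with $\chi(a)=1$, and $|\chi(y)|=O(k+v)$ for all extended words $y$ in $R_L\bd U^{[-1]}$ with at most $k$ insertions. If $y$ is a word in $U$, choose such an extended word $y'$ in $U'$ with $y'y\in K$. Then $(*)$ gives $|\chi(y)|=O(k+v)$ too. By \eqref{lift},
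\begin{equation}\label{small}
\sum_{g\mid R_L}|\chi(g)|=O(k+v).
\end{equation}
The terms with $\chi>0$ now contain no $K$-block by Step 1, and those with $\chi\le0$ contain none by $(*)$. Hence $|R_L|\le2k_L-2$.

We use this construction twice. First we show that $|R_L|<6k_L$ for every $L\supseteq K$. If $L$ is a minimal exception, then $L\neq K$, and every proper subgroup of $L$ containing $K$ misses more than $3k_L$ terms of $R_L$. Adding at least one coset at each step, we find three disjoint covers $U,U',W$ of $L$. Then $x=k_L$, so \eqref{err} holds and $|R_L|\le2k_L-2$, a contradiction. In particular $v<5k$.

Next take $L=G$. By Step 2 and (a) there are disjoint covers $U,U'$, each of length at most $k/2$, with $s\le k-2|U|+4$ and $s'\le k-2|U'|+4$. Let $W$ be the rest of $R$. By Step 2, $W$ and $K$ generate $G$. Also $|W|\ge v+(s+s')/2-4$ and $|W|\ge1$, so $v+s+s'\le10|W|$. Run the process of Step 4 in $W$ until no unused term enlarges $X$. Fewer than $x$ terms are used. The others lie in the subgroup $\{g:Xg=X\}$, which contains $K$ and has order at most $x|K|$. So $|W|<7x$ by the last paragraph. Thus \eqref{err} holds, and \eqref{small} completes Step 5.

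\head{Step 6.} \emph{The contradiction.}

Let $P$, $N_0$ and $N_-$ consist of the terms of $R$ with $\chi>0$, $\chi=0$ and $\chi<0$. Put $N=N_0\bd N_-$ and $H=\ker\chi$, so $|H|=k$. Suppose that $U\mid P$ and that $N_0\bd U$ covers $G$. Multiply the product $y$ of $P\bd U^{[-1]}$ into $K$ by an extended word in $N_0\bd U$. Applying $\chi$ and $(*)$ gives
\begin{equation}\label{top}
|P|\le v+|U|.
\end{equation}
If $U$ alone covers $G$ and $U\ne P$, the inequality is strict, because $y\notin K$ and so a term of $U$ is needed.

If $|N|\le k/2$, then Step 2 and (a) give such a $U$ with $|U|\le k/2$. Hence $|R|<v+k$, a contradiction.

Let $|N|>k/2$. For $g\mid N$ put $\hat g=ga^{|\chi(g)|}\in H$. By Step 5 and $(*)$, the $\hat g$ form a product-one free sequence, and they still do if some $\hat g$ with $g\mid N_-$ are replaced by $a\hat ga^{-1}$. By Lemma \ref{long}, $H=\gen c$ and $\hat g=c^{x_g}$ with $x_g\ge1$ and $\sum x_g<k$. By Step 3, $K$ is not normal and $aca^{-1}=c^x$ with $2\le x<k$. Suppose that $x_g=1$ for some $g\mid N_-$. The other exponents have sum $\sigma\le k-2$, which is less than twice their number, so their subsums fill $[0,\sigma]$. Hence $x+\sigma<k$, and we may replace $x_g$ by $x$. Repeating this gives
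$$2|N_-|\le\Delta:=k-1-|N_0|.$$
As $N_0$ has no $K$-block, $X(N_0)$ contains at least $|N_0|+1=k-\Delta$ cosets. By Step 2 and (b), \eqref{top} holds with $|U|\le\lceil\Delta/2\rceil$. So $|R|\le v+\lceil\Delta/2\rceil+\lfloor\Delta/2\rfloor+|N_0|=v+k-1$, again a contradiction. \qed

The last lemma supplies the structure in the main proof. It combines the greedy method of Erd\H os and Heilbronn \cite{EH} and Olson \cite{Ol1} with a spectral argument of Bogolyubov type.

\begin{lem}\label{structure}
Fix $0<\eps<1/4$, and let $M$ be large in terms of $\eps$. Let $|G|\le M^2$ and $m(G)\le M$, and let $S$ be a sequence over $G$ with $|S|\ge M/2$. Then $S=T_1\bd T_2\bd S'$ with $|T_1\bd T_2|\le\eps M$, and $L=\gen{S'}$ has normal subgroups $H\le L_0$ and nonempty subsets $A,B$ with the following properties. Here $|z|$ is the word length with respect to the terms of $S'$ and their inverses, and implied constants depend only on $\eps$.
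\begin{itemize}
\item[\rm(i)] For some $x,y\in\gen S$, the set $xA$ consists of words in $T_1$, and $By$ of words in $T_2$.
\item[\rm(ii)] For $h\in H$ and $z\in L$, both $|Ahz\cap A|/|A|$ and $|hzB\cap B|/|B|$ are at least $\frac23-O(|z|/M)$.
\item[\rm(iii)] $[L:L_0]=O(1)$, and $H$ is the common kernel of $O(1)$ epimorphisms $\chi_j:L_0\to\Z/q_j\Z$ with $q_j\gg M$ and $|\chi_j(z)|=O(|z|)$.
\end{itemize}
\end{lem}

\pf Start with $A=B=\{1\}$. At each stage let $X$ consist of $1$, the unused terms and their inverses, and let $L=\gen X$. For an unused $g$, replace $A$ by $A\cup Ag$ or $B$ by $B\cup gB$, choosing the move with the largest relative increase $\rho$. Put $g$ into $T_1$ or $T_2$ accordingly. If $L$ shrinks, keep the part of $A$ in its densest left coset and the part of $B$ in its densest right coset, and translate them into the new $L$. This preserves (i) and lowers neither density.

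Let $\gamma$ be the product of the two densities. Suppose that $\gamma\le1/4$, and say $|A|\le|B|$. Lemma \ref{growth} gives $s=O(M\gamma^{\beta/2})$ with $|X^s|\ge2|A|$. Since $\sum_z|A\cap Az|=|A|^2$, some $z\in X^s$ has $|Az\setminus A|\ge|A|/2$. By subadditivity $\rho\ge1/(2s)$, so the move increases $\gamma^{\beta/2}$ by $\gg1/M$. After $\lfloor\eps M/2\rfloor$ moves we therefore have $\gamma\gg1$. As $\gamma\le1$, one of the next $\lfloor\eps M/2\rfloor$ moves has $\rho=O(1/M)$. Stop just before it. Then
\begin{equation}\label{inv}
|Az\setminus A|=O(|z||A|/M),\qquad|zB\setminus B|=O(|z||B|/M)\qquad(z\in L).
\end{equation}

Let $\eta>0$ be small in terms of $\eps$. Choose $s\in[\eta M,2\eta M]$ with $|X^{s+1}|-|X^s|\le2|L|/(\eta M)$, and put $Q=X^s$. By Lemma \ref{growth}, $|Q|\gg_\eta|L|$. The operator $Pf(y)=|Q|^{-1}\sum_{z\in Q}f(yz)$ on $\ell^2(L)$ is self-adjoint and commutes with left translations, and $P^2$ has trace $|L|/|Q|$. So the span $V$ of its eigenvectors with eigenvalue at least $1/2$ is a representation of $L$ of dimension $O_\eta(1)$. Let $H$ be its kernel. Functions in $V$ are constant on the cosets of $H$. If $f$ is the indicator of $A$ or $B^{-1}$, then \eqref{inv} gives
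$$\operatorname{dist}(f,V)^2\le4\|Pf-f\|_2^2=O(\eta)\|f\|_2^2 .$$
Fixing $\eta$ small enough gives (ii) for $z=1$, and \eqref{inv} then gives it in general.

By Jordan's theorem there is a normal subgroup $L_0\supseteq H$ of bounded index with $L_0/H$ abelian. Then $H$ is the common kernel of the characters $\psi$ of $L_0$ occurring in $V$. Take $0\ne f\in V$ with $f(zy)=\psi(z)f(y)$ for $z\in L_0$. We have $f=Pf'$ with $\|f'\|_2\le2\|f\|_2$, and $|gQ\setminus Q|=O(|Q|/M)$ for $g\in X$. So right translation by $g$ moves $f$ by $O(\|f\|_2/M)$. Choose a coset $L_0y_0$, with $|y_0|=O(1)$, carrying at least a proportion $1/[L:L_0]$ of $\|f\|_2^2$. On it, right translation by $y_0^{-1}zy_0$ multiplies $f$ by $\psi(z)$. Hence $|\psi(z)-1|=O(|z|/M)$. The order of $\psi$ is at most $M$. If $\psi\ne1$ its order is also $\gg M$, because elements of bounded length generate $L_0$. Writing the nontrivial $\psi$ additively gives (iii). \qed

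\section{Proof of the Main Theorem}

{\bf Proof of Theorem \ref{main}.}

Suppose that no $M_0$ exists. Then there are counterexamples $(G,M)$ with $M\ge\max\{m(G),\sqrt n\}$ and $M\to\infty$. For each $M$ we take $n=|G|$ minimal. Asymptotic notation refers to this family, and we pass to subfamilies freely. By Lemma \ref{ab}, $G$ is nonabelian. Put $k=n/M\le M$, and assume that $k/M\to\delta$. Let $S$ be product-one free over $G$ of length $\ell$, where
$$M+k-2<\ell\le M+k-1 .$$

\head{Claim 1.} \emph{Every proper subgroup misses more than $k-1$ terms of $S$, and so contains fewer than $M$.}

Let a subgroup $L$ of index $i>1$ miss $r$ terms. These contain $\lfloor r/i\rfloor$ disjoint $L$-blocks, so by minimality $\ell-r+\lfloor r/i\rfloor\le M+k/i-2$. Hence $k(1-1/i)<r-\lfloor r/i\rfloor\le(r+1)(1-1/i)$, which proves the claim.

\medskip
Fix a small $\eps>0$, small in terms of $\delta$ if $\delta>0$. Implied constants may depend on $\eps$ and on the family, except that those in $O(\eps)$ depend only on $\delta$.

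If $\delta>0$, let $G_0=G$ and let $T_0$ be empty. If $\delta=0$, let $G_0$ be given by Lemma \ref{robust}(i); it misses $o(M)$ terms. In this case choose $T_0\mid S_{G_0}$ with $|T_0|\le3\eps M$ such that every proper subgroup of $G_0$ misses at least $\eps\sqrt{|G_0|}/8$ terms of $T_0$. Selecting each term independently with probability $\eps$ achieves this by Chernoff's inequality, since $|G_0|\ge M/2$ and there are at most $n^{\log_2n}$ subgroups.

Apply Lemma \ref{structure} to $S_{G_0}\bd T_0^{[-1]}$. By (iii), $S'$ meets $O(1)$ cosets of $H$. We may assume that each contains either $\gg M$ or $o(M)$ terms. Let $S_1$ consist of the terms in the cosets of the first kind. Let $g_1,\dots,g_s$ be terms representing these cosets, and let $g_jH$ contain $h_j$ terms. Put $G_1=\gen{H,g_1,\dots,g_s}$. Then $|S_1|\ge\ell-O(\eps)M$. If $\delta>0$, Claim 1 gives $G_1=G$.

Map the free group $\mathbb F$ on $s$ letters to $G_1$ by means of the $g_j$. We may assume that $s$ is fixed, that the preimage $\mathbb F_0$ of $L_0$ is a fixed subgroup of finite index, and that the values of the $\chi_j$ on a free basis of $\mathbb F_0$ are represented by fixed integers. These integers define a homomorphism $\psi:\mathbb F_0\to\Z^r$. An element of $\mathbb F$ maps into $H$ exactly when it lies in $\mathbb F_0$ and each $q_j$ divides the $j$th coordinate of its image under $\psi$. Thus $\ker\psi$ consists of the elements mapping into $H$ throughout the family, and it is normal. The fixed group $\Gamma=\mathbb F/\ker\psi$ has a normal subgroup $\Z^d$ of finite index. It maps onto $G_1/H$, and the kernel is a subgroup of $\Z^d$ whose nonzero vectors have length $\gg M$. So $|G_1/H|\gg M^d$ and $d\le2$.

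We shall show that, after $o(M)$ further terms are deleted from $S_1$, there is an epimorphism $\deg:G_1\to\Z/q\Z$ with
\begin{equation}\label{deg}
M\ll q\le M,\qquad\sum_{g\mid S_1}|\deg g|\le q+o(M).
\end{equation}
The inequality $q\le M$ is automatic, since $m(G)\le M$.

\head{Claim 2.} \emph{If $d\le1$, then \eqref{deg} holds.}

The group $\Gamma$ has a finite normal subgroup with quotient $\overline\Gamma$ trivial, infinite cyclic or infinite dihedral. Let $H_1/H$ be the image of this subgroup in $G_1/H$. Averaging Lemma \ref{structure}(ii) over $H_1$, we see that $A$ contains more than half of a left coset of $H_1$, and $B$ more than half of a right coset. Two subsets of $H_1$, each of more than half its size, have product $H_1$. Hence there are $x,y\in G_0$ with
$$xH_1wy\subseteq\Pi(T_1\bd T_2\bd S_1)\qquad\text{for all }w\in\Pi(S_1).$$
There is a word $u$ in $T_0$ with $yux\in G_1$. This is trivial if $\delta>0$. If $\delta=0$ it follows from Lemma \ref{robust}(ii) for $y^{-1}G_1y$, whose index in $G_0$ is at most $2|G_0|/M=o(\sqrt{|G_0|})$. Since $S$ is product-one free,
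\begin{equation}\label{miss}
\Pi(S_1)\text{ is disjoint from the coset }H_1(yux)^{-1}\text{ of $H_1$ in }G_1 .
\end{equation}
So $\overline\Gamma$ is not trivial, $d=1$, and $|G_1/H_1|\gg M$.

Let $\overline\Gamma=\Z$, so that $G_1/H_1=\Z/q\Z$. The $g_j$ correspond to fixed integers $x_j$ with greatest common divisor $1$. The sums $\sum n_jx_j$ with $1\le n_j\le h_j$ contain an interval of length $\sum h_j|x_j|-O(1)$. So \eqref{miss} gives \eqref{deg}.

Suppose that $\overline\Gamma$ is infinite dihedral. Then $G_1/H_1$ is dihedral of order $2q$ with $M\ll q\le M$. Some $g_j$ is a reflection, which gives $\gg M$ disjoint $H_1$-blocks. Hence $|H_1|\gg M$, so $\delta>0$ and $G_1=G$. Call the image of a term in $\overline\Gamma$ its type, and reserve a large bounded number of terms of each type. Among the other terms, form as many disjoint pairs of reflections of different types as possible. Let $\nu$ be the number of these pairs plus the number of unreserved terms that are nontrivial translations. Each of these $\nu$ objects is a bounded nonzero translation. It can be omitted, used, or used with the opposite sign by placing it between two reserved reflections of the same type. The resulting translations have bounded gaps in $[-\nu,\nu]$. With the reserved terms we obtain every translation in this interval, and also its product with a fixed reflection. So $\nu<q/2$ by \eqref{miss}.

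If at most one reflection is unpaired, put $J=H_1$. Otherwise all unpaired reflections have the type of one term $b$, and by maximality each pair contains that type; put $J=\gen{H_1,b}$. In both cases $J$ has index $i\le2M$ and misses at most $i/2+O(\eps)M$ terms of $S$. By Claim 1 and \eqref{xy},
$$\ell\le i/2+\min\{M,n/i\}+O(\eps)M\le M+k/2+O(\eps)M,$$
a contradiction. This proves Claim 2.

\head{Claim 3.} \emph{If $d=2$, then \eqref{deg} holds.}

Here $\delta>0$, $G_1=G$ and $|H|=O(1)$. Deleting $o(M)$ terms and changing notation, we may write $S_1=g_1^{[h_1]}\bd\ldots\bd g_s^{[h_s]}$ with $h_j/M\to\theta_j>0$. By diagonalization, each element of the free group on these letters is eventually trivial or eventually nontrivial in $G$. Let $\Gamma^*$ be the quotient by the eventually trivial elements. It maps onto $\Gamma$ with finite kernel. So it is finitely presented, and eventually $G=\Gamma^*/N$. It has a finite normal subgroup $F$ such that $\Gamma^*/F$ is a plane crystallographic group. Eventually $N\cap F=1$, and $N$ maps onto a lattice $\Lambda$ of translations whose nonzero vectors have length $\gg M$.

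A \emph{positive word} is a nonempty product of the letters $g_j$, with repetitions allowed. No positive word lies in $F$, since a power of it would be a product-one word of bounded length in $S$. Also, an element that is central modulo $F$ has a central power, since only finitely many automorphisms of $\Gamma^*$ are trivial modulo $F$.

\smallskip
\emph{Suppose first that $\Gamma^*/F=\Z^2$.} The images $v_j$ of the $g_j$ span a pointed cone. Put $\Omega=\sum_j[0,\theta_j]v_j$. We assert that
\begin{equation}\label{int}
\text{no choice of $\lambda\in\Lambda$ has $\lambda/M$ converging to an interior point of $\Omega$.}
\end{equation}
Otherwise the element of $N$ above $\lambda$ is $\bigl(\prod g_j^{n_j}\bigr)\gamma$, where $0<\lim n_j/M<\theta_j$ and $\gamma$ lies in a fixed finite set. Take $e\geq2$ with all $g_j^e$ central, and put $z=\prod g_j^e$. For a large fixed $t$, each $\gamma z^t$ is a positive word. Then $\bigl(\prod g_j^{n_j-et}\bigr)(\gamma z^t)$ is a product-one word in $S$. This proves \eqref{int}.

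As $G$ is nonabelian, $F\ne1$, and minimality gives $\dd(G/F)\le M+k/2-2$. So there is a nonzero $\lambda=\sum n_jv_j\in\Lambda$ with $0\le n_j\le(1-\eps)h_j$. Let $\lambda/M\to\lambda_0\neq0$. The point $\lambda_0\in(1-\eps)\Omega$ is not interior to $\Omega$, so it lies on an extreme ray of the cone, say that of $v_1$. The edge of $\Omega$ on this ray is longer than $\lambda_0$. Independent vectors of $\Lambda$ have determinant $\gg M^2$ in absolute value, whereas $\lambda$ and $\operatorname{ord}(g_1)v_1\in\Lambda$ have determinant $o(M^2)$. So $\lambda$ is parallel to $v_1$.

Let $\varphi:\Z^2\to\Z$ be the epimorphism with $\varphi(v_1)=0$ and all $\varphi(v_j)\ge0$, and write $\varphi(\Lambda)=q\Z$. The determinant bound gives $q\gg M$. If $\lim q/M<\sum\theta_j\varphi(v_j)$, then the line $\varphi=\lim q/M$ meets the interior of $\Omega$ in a segment longer than $\lambda_0$. The set of points of $\Lambda$ with $\varphi=q$ is invariant under translation by $\lambda$, so this contradicts \eqref{int}. Hence $\varphi$ modulo $q$ satisfies \eqref{deg}.

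\smallskip
\emph{Suppose now that the group $P$ of linear parts of $\Gamma^*/F$ is nontrivial.} Let $c$ be any positive word which acts as a translation $\tau$ and whose prefixes realize all linear parts. Such words exist. Inserting copies of $c$ after suitable prefixes gives a positive word acting as $\sum_{\pi\in P}\pi\tau$. So this $P$-invariant vector is nonzero. Hence $P$ is generated by one reflection, say $(x,y)\mapsto(-x,y)$.

Vertical displacement is a homomorphism $\varphi$ on $\Gamma^*$. Scale the coordinates so that its image is $\Z$ and the horizontal translations form $\Z\times\{0\}$. Let $b$ be a letter with nontrivial linear part. Since $b^2\notin F$, we may assume that $\varphi(b)>0$. If a letter $g$ had $\varphi(g)<0$, then $c=b^{-2\varphi(g)}g^{2\varphi(b)}$ would give $\sum\pi\tau=0$. So all $\varphi(g_j)\ge0$. As no positive word lies in $F$, the letters with $\varphi(g_j)=0$ are translations $(x_j,0)$ with all $x_j$ of one sign, say positive. Put
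$$\Phi=\sum_j h_j\varphi(g_j),\qquad\omega=\sum_{\varphi(g_j)=0}h_jx_j .$$
For each fixed $\eta>0$, eventually
\begin{equation}\label{klein}
\Lambda\text{ has no point $(x,y)$ with }\eta M\le y\le\Phi-\eta M\text{ and }|x|\le\max\{0,\omega-\eta M\}.
\end{equation}
To see this, let $z$ be a central power of $b^2$. The word $g_j^2bg_j^2b$ acts as an upward translation, so a positive power of it is a positive power of $z$. Hence, for each $\gamma\in\Gamma^*$, the element $\gamma z^t$ is a positive word for large $t$. Now consider the words $\prod_j(g_j^{2n_j}bg_j^{2n_j'}b)$, with $n_j=n_j'$ when $\varphi(g_j)>0$. One of them comes within $O(1)$ of the point $(x,y)$, contains a run of $\gg M$ letters $b$, and leaves $\gg M$ copies of every letter unused. As before, we delete $z^t$ from the run and append a bounded positive word $\gamma z^t$ to obtain a product-one word in $S$. This proves \eqref{klein}.

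Write $\varphi(N)=q\Z$, and let $(2p,0)$, with $p>0$, generate the horizontal vectors of $\Lambda$. Then $2p\le M$. As $\Lambda$ is $P$-invariant, it contains $(0,2q)$ and one of $(0,q)$, $(p,q)$. In particular $q\gg M$. If $\Phi\le q+o(M)$, then \eqref{deg} holds. We show that the alternative $\Phi-q\gg M$ is impossible.

In that case \eqref{klein} gives $(0,q)\notin\Lambda$, $\omega\le p+o(M)$ and $\Phi\le2q+o(M)$. Therefore $\ell\le2q+p+O(\eps)M$. There is an element with $\varphi=1$ and nontrivial linear part: if $\varphi(g)=1$ and $g$ is a translation, take $bg^{1-\varphi(b)}$. Its order modulo $FN$ is $2q$, so $2q\le M$. Moreover $n=2pq|F|\kappa$, where $\kappa=2$ if $\Gamma^*/F$ contains a reflection and $\kappa=1$ otherwise. By \eqref{xy} and $\ell>M+k-2$ we get $|F|\kappa=1$, and then $\ell\ge2q+p-1$ and $p,2q\ge k$. Thus, after renaming $b$,
$$\Gamma^*=\gen{a,b\mid bab^{-1}=a^{-1}},\qquad N=\gen{a^pb^q,a^{2p}},\qquad q\text{ is even}.$$

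By the bounds on $\Phi$ and $\omega$, there is $B\mid S$ consisting of at least $p-E$ copies of $a$ and $h\ge2q-E$ terms $a^xb$ with $x=O(1)$, where $\eps M\le E=O(\eps)M$. If equal terms are kept adjacent, any $y$ of the latter have product $a^{O(1)}b^y$. Copies of $a$ can be put before or after the first of them. So
\begin{equation}\label{box}
a^xb^y\in\Pi(B)\qquad\text{for }|x|\le p-2E,\quad1\le y\le h .
\end{equation}
Let $\mathcal B=\{a^xb^y:|x|,|y|\le2E\}\subset\Gamma^*$. Every element of $G$ has a representative $a^xb^y$ with $|x|\le p/2$ and $1\le y\le2q$, and is also represented by $a^{x\pm p}b^{y-q}$. So by \eqref{box}, $\Pi(B)$ contains every element outside the image of $\mathcal B=\mathcal B^{-1}$. Therefore all words in $R=S\bd B^{[-1]}$ lie in that image. Lift the terms of $R$ to $\mathcal B$. Since $\mathcal B^2$ injects into $G$, induction on length shows that all words in the lifts lie in $\mathcal B$.

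A lift $a^xb^y$ has $y>0$, or $y=0$ and $x>0$, since otherwise its inverse is a word in $B$. Suppose that at least $2q$ terms of $S$ have $y>0$, and let $w$ be the product of those in $R$. Then $w^{-1}b^{2q}\in\Pi(B)$ by \eqref{box}, which is impossible. Suppose that at least $p$ terms have $y=0$. They represent all $a^i$ with $0\le i\le p$. Some $q$ terms of $B$ have product $a^cb^q$ with $c=O(1)$, and reversing their order negates $c$. So we may take $c\ge0$, and $a^{p-c}a^cb^q$ is a product-one word in $S$. This too is impossible. Hence $\ell\le2q+p-2$, a contradiction. Claim 3 is proved.

\medskip
With \eqref{deg} established, we distinguish two cases.

\head{Case 1.} $\delta>0$.

Let $K=\ker\deg$, a normal subgroup of $G$ of order $n/q\ge k$. It misses at most $q+O(\eps)M$ terms, so $q\ge k-O(\eps)M$ by Claim 1. As $q\le M$, it follows that $q+|K|\le M+k+O(\eps)M$. Hence $|S_K|\ge|K|-O(\eps)M$, and $K$ misses at least $q-O(\eps)M$ terms. By \eqref{deg}, all but $O(\eps)M$ of the latter have degree $\pm1$. There are fewer than $|K|-|S_K|$ disjoint pairs of terms of degrees $1$ and $-1$, since these are $K$-blocks. So $q-O(\eps)M$ terms lie in a single coset generating $G/K$. By Lemma \ref{long}, $K$ is cyclic and a generator occurs at least $0.9|K|$ times. In particular $|K|\le M$. Lemma \ref{meta} and \eqref{xy} give $\ell\le q+|K|-2\le M+k-2$, a contradiction.

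\head{Case 2.} $\delta=0$.

The kernel of $\deg$ has order at most $n/q=o(M)$. So there are $o(M)$ terms of degree $0$, and $o(M)$ disjoint pairs of degrees $1$ and $-1$. By \eqref{deg}, after a change of sign all but $O(\eps)M$ terms of $S$ have degree $1$, and $q\ge(1-O(\eps))M$.

Now let $\eps\to0$ along a diagonal subfamily, and release the earlier auxiliary notation. We obtain a subgroup $L$, an epimorphism $\deg:L\to\Z/q\Z$ with $q=M-o(M)$, and $B\mid S_L$ consisting of terms of degree $1$, with $|B|=\ell-o(q)$. Put $k_1=n/q$. Then $k_1\sim k=o(q)$ and $m(G)<2q$, so every element of degree $1$ has order $q$. By \eqref{xy},
\begin{equation}\label{len}
\ell\ge q+k_1-1 .
\end{equation}
Let $C$ be as in Lemma \ref{exact}.

\head{Case 2.1.} \emph{Some $a$ occurs at least $(C+2)k_1$ times in $B$.}

As in Gao's argument \cite{Ga}, we use a frequent term to fill the gaps between short blocks. Put $K=\gen a$ and set aside $(C+2)k_1$ copies of $a$. From the rest of $B$ extract disjoint $K$-blocks of length at most $k_1$, until fewer than $k_1$ terms remain. A block of length $t$ has product $a^t$. Let the blocks and the copies set aside contain $h$ terms in all, and let $R$ be the rest of $S$. These $h$ terms represent $a,a^2,\dots,a^h$, so $v=q-1-h$ satisfies $0\le v=o(q)$.

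We check $(*)$. A power $a^j$ with $0\le j\le q/2$ is a product of blocks and fewer than $k_1$ single copies of $a$. After it and $s\le Ck_1$ further copies are used, at least $k_1$ copies remain. With the remaining blocks they represent every $a^i$ with $0\le i\le h-s-j$. Since $S$ is product-one free, $(*)$ follows. Lemma \ref{exact} gives $\ell=h+|R|\le q+k_1-2$, contrary to \eqref{len}.

\head{Case 2.2.} \emph{Every term of $B$ occurs fewer than $(C+2)k_1$ times.}

Then any $q/2$ terms of $B$ include at least $\sigma$ distinct elements, where $\sigma\to\infty$. Replace $L$ by the subgroup that Lemma \ref{robust}(i) gives for $B$, and $B$ by $B_L$. This loses $o(q)$ terms. Let $H$ be the kernel of $\deg$ in $L$. Then $\sigma\le|H|\le k_1$, so $k\to\infty$ and $[G:L]=k_1/|H|=o(k)$. Since $|H|=o(\sqrt{|L|})$, the sequence $B$ still generates $L$ after any $O(|H|)$ terms are deleted.

\head{Claim 4.} \emph{There are disjoint $T_1,T_2\mid B$ of length $o(k)$ such that each $\Pi(T_i)$ contains a coset of $H$.}

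First let $X$ be a set of at least $\sigma$ elements of degree $1$ generating $L$. If $|X^{j+1}|=|X^j|$, then $xX^j=X^jx'$ for all $x,x'\in X$. The right stabilizer of $X^j$ is then a normal subgroup of $L$ containing $XX^{-1}$ and contained in $H$. The quotient by it is cyclic, of order less than $2q$. So the stabilizer is $H$, and $|X^j|=|H|$. By Lemma \ref{add}(ii), either $|X^{j+1}|\ge|X^j|+|X|/2$ or $|X^{j+1}|$ is a multiple of $|\gen{XX^{-1}}|\ge|X|$. Considering two steps at a time, we get
$$|X^j|\ge\min\{|H|,j\sigma/4\}.$$

Put $Y_0=\{1\}$. For $1\le i\le|H|$ put $Y_i=Y_{i-1}\{x_i,x_i'\}$, where $x_i,x_i'$ are unused terms of $B$ maximizing $|Y_i|$. Let $X$ be the set of terms unused at the end. For $x\in X$, maximality gives $|Y_{i-1}x\setminus Y_i|\le|Y_i|-|Y_{i-1}|$. Hence
$$|Y_iw\setminus Y_{i+j}|\le|Y_{i+j}|-|Y_i|\qquad(w\in X^j).$$
If $|Y_i|\le|H|/2$ and $j=\lceil8|Y_i|/\sigma\rceil$, then $|X^j|\ge2|Y_i|$. By averaging, some $w\in X^j$ has $|Y_iw\cap Y_{i+j}|\le|Y_{i+j}|/2$, and so $|Y_{i+j}|\ge\frac43|Y_i|$. Thus $Y_i$ fills more than half of a coset of $H$ for some $i=O(|H|/\sigma+\log|H|)=o(|H|)$. The product of two such sets is a full coset, so four disjoint runs prove the claim.

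\medskip
Put $t=|T_1\bd T_2|$. By Claim 1 and Lemma \ref{robust}(ii), the other terms of $S$ contain disjoint subsequences $U,U',W$ of length less than $[G:L]$, such that the words in $U$ meet all left cosets of $L$, and the words in each of $U'$ and $W$ meet all right cosets. Remove their terms from $B$. Put $R=S\bd B^{[-1]}$ and $E=k_1+2t+\bigl|q-|B|\bigr|=o(q)$. By Claim 4,
\begin{equation}\label{full}
\Pi(B)\text{ contains every element of $L$ with degree in }[t,|B|-t].
\end{equation}
Let $y\in L$ have degree $j\in[E,q/2]$, or let $y=1$ and $j=0$. We can represent $y$ using $T_1$ and at most $j$ other terms of $B\bd T_2^{[-1]}$. Then $T_2$ and the remaining terms of $B$ represent all elements with degree in $[t,|B|-t-j]$. So for any word $ww'$ in $R$,
\begin{equation}\label{ins}
wyw'\in L\quad\Longrightarrow\quad\deg(wyw')\in[-E,j+E]\pmod q .
\end{equation}

Let $a$ be a term of $B$, and let $Z=\gen{a^e}$, with $e\mid q$ and $e<k_1$, be the core of $\gen a$. Since $[L,Z]\le Z\cap H=1$, we have $L\le C_G(Z)$. If $C_G(Z)\ne G$, Claim 1 gives an $L$-block $gw$ in $R$ with $g\notin C_G(Z)$. Then \eqref{ins} with $y=a^{ei}$ contradicts Lemma \ref{central}. So $Z$ is central.

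Define $f$ as in Lemma \ref{extend} by words in $U$. Each coset of $Z$ contains an element $yw$, where $y\in L$ has degree in $[E,2E]$ and $w$ is a word in $W$. Taking right coset representatives from $U'$, we get $\|yw\|\le4E$ from \eqref{ins}. So $\deg$ extends to $\chi:G\to\Z/q\Z$, and $|\chi|=O(E)$ on the words in $R\bd U^{[-1]}$. Each word in $U$ is multiplied into $L$ by a word in $U'$, so $|\chi|=O(E)$ on these words too. By \eqref{lift}, $\sum_{g\mid R}|\chi(g)|=o(q)$.

All but fewer than $[G:L]$ of the terms of $R$ with $\chi>0$ can be arranged into a word $w\in L$. Its degree $d_0=o(q)$ is at least its length. As $w^{-1}\notin\Pi(B)$, \eqref{full} gives $|B|+d_0<q+t$. So at most $q+o(k)$ terms of $S$ have $\chi>0$. Let $n_0$ terms have $\chi=0$ and $n_-$ terms have $\chi<0$. By \eqref{len},
$$n_0+n_-\ge k_1-o(k_1).$$
Put $K=\ker\chi$, of order $k_1$. A term with $\chi=-j<0$, followed by $j-1$ terms of $B$ and by either of two further distinct terms of $B$, gives two distinct elements of $K$. This can be done disjointly for all such terms, as only $o(q)$ terms of $B$ are needed. Repeated use of Lemma \ref{add}(i) gives $n_0+2n_-\le k_1-1$. Therefore $n_0\ge k_1-o(k_1)$. By Lemma \ref{long}, $K$ is cyclic and a generator occurs at least $0.9k_1$ times in $S$. The more than $q/2$ terms of $B$ lie in one coset generating $G/K$. Lemma \ref{meta} gives $\ell\le q+k_1-2$, contrary to \eqref{len}.

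\medskip
Every case is contradictory, so the family of counterexamples does not exist. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BB} R. Balasubramanian and G. Bhowmik, Upper bounds for the Davenport constant, Integers 7(2) (2007), A03.

\bibitem{Ba} J. Bass, Improving the Erd\H os--Ginzburg--Ziv theorem for some non-abelian groups, J. Number Theory 126 (2007), 217--236.

\bibitem{BS} G. Bhowmik and J.-C. Schlage-Puchta, Davenport's constant for groups with large exponent, Contemp. Math. 579 (2012); arXiv:1702.03403.

\bibitem{Br} M. Brescia, Bass' conjecture and the multiwise Davenport constants of split metacyclic groups, arXiv:2612.37532.

\bibitem{BT} E. Breuillard and M. Tointon, Nilprogressions and groups with moderate growth, Adv. Math. 289 (2016), 1008--1055.

\bibitem{EH} P. Erd\H os and H. Heilbronn, On the addition of residue classes mod $p$, Acta Arith. 9 (1964), 149--159.

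\bibitem{Ga} W. Gao, A combinatorial problem on finite abelian groups, J. Number Theory 58 (1996), 100--103.

\bibitem{GLP} W. Gao, Y. Li and J. Peng, An upper bound for the Davenport constant of finite groups, J. Pure Appl. Algebra 218 (2014), 1838--1844; arXiv:1308.2364.

\bibitem{Gr} D. J. Grynkiewicz, The large Davenport constant II: general upper bounds, J. Pure Appl. Algebra 217 (2013), 2221--2246.

\bibitem{Is1} I. M. Isaacs, Finite Group Theory, Amer. Math. Soc., 2008.

\bibitem{Is2} I. M. Isaacs, Character Theory of Finite Groups, Academic Press, 1976.

\bibitem{Ka} D. Kazhdan, On $\varepsilon$-representations, Israel J. Math. 43 (1982), 315--323.

\bibitem{Ke} J. H. B. Kemperman, On complexes in a semigroup, Indag. Math. 18 (1956), 247--254.

\bibitem{Ol1} J. E. Olson, Sums of sets of group elements, Acta Arith. 28 (1975), 147--156.

\bibitem{Ol2} J. E. Olson, On the sum of two sets in a group, J. Number Theory 18 (1984), 110--120.

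\bibitem{OW} J. E. Olson and E. T. White, Sums from a sequence of group elements, in: Number Theory and Algebra, Academic Press, 1977, 215--222.

\bibitem{QLT1} Y. Qu, Y. Li and D. Teeuwsen, On a conjecture of the small Davenport constant for finite groups, J. Combin. Theory Ser. A 189 (2022), 105617.

\bibitem{QLT2} Y. Qu, Y. Li and D. Teeuwsen, On the small Davenport constant for finite groups, Israel J. Math. (2025).

\bibitem{SC} S. Savchev and F. Chen, Long zero-free sequences in finite cyclic groups, Discrete Math. 307 (2007), 2671--2679.

\bibitem{Yu} P. Yuan, On the index of minimal zero-sum sequences over finite cyclic groups, J. Combin. Theory Ser. A 114 (2007), 1545--1551.

\end{thebibliography}

\end{document}
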